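\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\Y{\mathcal{Y}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\C{\mathbb{C}}
\def\bydef{\coloneqq}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{Gysin classes and ampleness on flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a flag bundle pulled back from a homogeneous one by a general map of large degree, the ample and pseudoeffective thresholds of a relatively ample line bundle tend to the largest root of its Gysin polynomial. We deduce a Fulton--Lazarsfeld theorem for every representation of every simple group on surfaces, and also on threefolds when the group has no cubic invariant. Applications include sharp asymptotic ampleness bounds for Steiner bundles in all dimensions.
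\end{abstract}
\maketitle

\section{Introduction}

Let \(\pi\colon Y\to X\) be a flag bundle with fibres of dimension \(N\), over a smooth complex projective variety of dimension \(n\). If a divisor class \(\xi\) on \(Y\) is ample, then the image of \(\xi^{N+n}\) under the Gysin map \(\pi_{\ast}\) has positive degree. For the classical groups, Darondeau and Pragacz~\cite{DP} wrote every such image as a coefficient of an explicit Laurent polynomial built from Segre classes. Ampleness thus imposes computable inequalities on characteristic numbers. This paper is about the converse: whether these inequalities can detect ampleness, and which other inequalities there are.

Recall the case of an ample vector bundle \(E\). Its projective bundle gives the positivity of the top Segre number, which reads \(c_{2}<c_{1}^{2}\) on a surface. Fulton and Lazarsfeld~\cite{FL} proved that all Schur numbers of \(E\) are positive, and that they generate all linear inequalities between its Chern numbers. The second assertion is checked on Schubert varieties.

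Suppose now that \(E\) carries a symplectic or orthogonal form with values in a line bundle, or that only a Schur power of \(E\) is known to be ample. In general, fix a simple group \(G\) and a nontrivial \(G\)-module \(V\). We consider principal \(G\)-bundles \(P\) and rational divisor classes \(\ell\) such that the associated bundle \(V_{P}\), twisted by \(\ell\), is ample. The inequalities then depend on \((G,V)\), and one needs test varieties to replace the Schubert varieties.

We obtain them from Theorem~\ref{thm:ample}, which holds in every dimension. It says that, on a sufficiently general flag bundle, a class remains ample almost until its top Gysin number vanishes, and ceases to be pseudoeffective just afterwards. The resulting optimal inequalities are in Theorem~\ref{thm:FL}. Here are three sample statements.
\begin{itemize}
\item Let \(K\) be the kernel of a map \(\O^{r+1}\to\O(d)\) on \(\P^{n}\), with \(r\geq n\). Fix \(\varepsilon>0\) and take \(d\) large. For a general map,
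\[
K(j)\text{ is ample whenever } j\geq(n/r+\varepsilon)\,d .
\]
For a very general map, no positive symmetric power of \(K(j)\) has a nonzero section if \(j\leq(n/r-\varepsilon)\,d\).
\item For ample bundles of rank \(r\geq5\) on surfaces, with a nondegenerate orthogonal form valued in a line bundle, the best possible bounds are
\[
\frac{1}{r^{2}}\left(\binom{r}{2}-\Big\lfloor\frac r2\Big\rfloor\right)\leq\frac{c_{2}}{c_{1}^{2}}\leq1-\frac1r .
\]
\item For arbitrary \((G,V)\), let \(q\) be the characteristic class of an invariant quadratic form. Let \(R_{-}\) and \(R_{+}\) be the inner and outer radii of the polytope on which all weights of \(V\) are at least \(-1\). On surfaces, the best possible bounds are
\[
-\dim(G)\,R_{-}^{2}\leq q/\ell^{2}\leq R_{+}^{2}.
\]
\end{itemize}
The inequalities themselves are not hard: one comes from the Gysin map and the other from Bogomolov's inequality. The work lies in showing that they cannot be improved. Our list of linear inequalities is complete on surfaces, and on threefolds unless \(G\) has type \(A_{p}\) with \(p\geq2\). In the remaining cases we prove that the analogous bounds are sharp, but we do not determine all inequalities.

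The closest earlier results known to us are the following:
\begin{itemize}
\item on inequalities for \(\mathrm{GL}_{r}\), besides~\cite{FL}: Bloch--Gieseker~\cite{BG}, Demailly--Peternell--Schneider~\cite{DPS} for nef bundles, and Fulton~\cite{Fu} for filtered bundles;
\item on ampleness of general or stable bundles on surfaces: Gieseker~\cite{Gi}, Le Potier~\cite{LP}, Schneider--Tancredi~\cite{ST}, Huizenga--Kopper~\cite{HK};
\item on nef cones of very general hypersurfaces in products of projective spaces: Ottem~\cite{Ot};
\item on uses of the formulas of~\cite{DP}: Diverio--Fagioli~\cite{DF} for positive forms, and Langer~\cite[Appendix B]{La}, who computes the quadratic term of our Lemma~\ref{lem:gysin} for ordinary and symplectic Grassmann bundles.
\end{itemize}

The proof of Theorem~\ref{thm:ample} combines two known techniques. Vector fields with poles of low order on a universal family come from Voisin~\cite{Vo}, after Clemens and Ein. Siu~\cite{Siu} used them to differentiate sections; see also~\cite{Da}. To bound the number of derivatives needed, we build an auxiliary section by Siegel's lemma and compare multiplicities in a family, in the spirit of Faltings~\cite{Fa} and Ein--K\"uchle--Lazarsfeld~\cite{EKL}.

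Section~\ref{se:appl} contains explicit consequences for Steiner bundles and for the classical groups. It ends with ample bundles whose Chern numbers rule out any semipositive metric compatible with the structure group.

\section{Gysin classes of principal bundles}
\label{se:gysin}

We work over \(\C\). For twists \(E\langle\ell\rangle\) by rational divisor classes and for volumes, we follow~\cite{PAG}.

\subsection{Definition of ample pairs}
Let \(G\) be a connected algebraic group with simple Lie algebra \(\mathfrak g\), and let \(V\) be a nontrivial \(G\)-module. Let \(\mathfrak t\) be the real span of the cocharacters of a maximal torus. Fix a Euclidean norm on \(\mathfrak t\) invariant under the Weyl group, and give weights the dual norm. Put
\[
\Pi\bydef\{x\in\mathfrak t\mid \nu(x)\geq-1\text{ for all weights }\nu\text{ of }V\}.
\]
The weights span \(\mathfrak t^{\vee}\) and have sum zero, so \(\Pi\) is a rational polytope. Its radii are
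\[
R_{-}\bydef\frac{1}{\max_{\nu}|\nu|},\qquad R_{+}\bydef\max_{x\in\Pi}|x|.
\]
The first maximum is attained at a \textsl{highest weight of \(V\)}, by which we mean the highest weight of an irreducible summand \(V_{\lambda}\).

A \textsl{pair} \((P,\ell)\) on a smooth projective variety \(X\) consists of a principal \(G\)-bundle and a rational divisor class. It is \textsl{\(V\)-ample}, or \textsl{\(V\)-nef}, if \(V_{P}\langle\ell\rangle\) is ample, or nef. Since \(\det V_{P}\) is trivial, \(\ell\) is then ample, or nef.

The quadratic form \(|x|^{2}\) defines a characteristic class \(q=q(P)\in H^{4}(X,\mathbb R)\). For any \(G\)-module \(V'\), define \(\iota(V')\) by \(\sum_{\nu}\nu(x)^{2}=\iota(V')|x|^{2}\), where weights are counted with multiplicity. Then
\begin{equation}
\label{eq:index}
2\ch_{2}(V'_{P})=\iota(V')\,q,
\qquad
\iota(V_{\lambda})=\frac{\dim V_{\lambda}}{\dim G}\,(\lambda,\lambda+2\rho).
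\end{equation}
Here \(\rho\) is the half-sum of the positive roots. The second formula is obtained by taking the trace of the Casimir operator.

\subsection{From vector bundles to flag bundles}
For a dominant weight \(\lambda\), consider the closed \(G\)-orbit in the space of one-dimensional quotients of \(V_{\lambda}\). Let \(\pi\colon\F_{\lambda}(P)\to X\) be the associated flag bundle, \(L_{\lambda}\) its tautological quotient line bundle, and \(\xi_{\lambda}\bydef c_{1}(L_{\lambda})\). By the Borel--Weil--Bott theorem, \(\pi_{\ast}L_{\lambda}^{m}=(V_{m\lambda})_{P}\) for \(m\geq0\), and the higher direct images vanish.

We use the following standard consequence of the canonical reduction of a principal bundle (\cite[\S10]{AB}, \cite{RR}).
\begin{quote}
(HN) For a principal \(G\)-bundle \(P\) on a smooth projective curve, there is \(x_{P}\in\mathfrak t\) with the following property. For every \(G\)-module \(V'\), the Harder--Narasimhan slopes of \(V'_{P}\), repeated according to the ranks, are the values at \(x_{P}\) of the weights of \(V'\).
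\end{quote}

\begin{lemm}
\label{lem:nef}
If \((P,\ell)\) is \(V_{\lambda}\)-nef, then \(\xi_{\lambda}+\ell\) is nef. If \(\xi_{\lambda}+\ell\) is ample, then \((P,\ell)\) is \(V_{\lambda}\)-nef.
\end{lemm}
\begin{proof}
The first claim holds because \(L_{\lambda}\) is a quotient of \(\pi^{\ast}(V_{\lambda})_{P}\). For the second, \((V_{m\lambda})_{P}\otimes\O(m\ell)\) is globally generated for \(m\) large and divisible. Pull back to any smooth projective curve. By (HN), the minimal slope of this bundle is \(m\) times that of \((V_{\lambda})_{P}\langle\ell\rangle\), which is therefore nonnegative.
\end{proof}

\subsection{A push-forward formula}
Let \(n=\dim X\), let \(N\) be the dimension of the fibres of \(\F_{\lambda}(P)\), and put \(\delta\bydef\pi_{\ast}\xi_{\lambda}^{N}/N!>0\). The \textsl{Gysin class} of weight \(\lambda\) is
\[
g_{\lambda}(P,\ell)\bydef\frac{n!}{\delta\,(N+n)!}\,\pi_{\ast}(\xi_{\lambda}+\ell)^{N+n}.
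\]
\begin{lemm}
\label{lem:gysin}
Assume that \(n=2\), or that \(n=3\) and \(G\) is not of type \(A_{p}\) with \(p\geq2\). Then
\[
g_{\lambda}(P,\ell)=\ell^{n}+\binom n2\frac{|\lambda|^{2}}{\dim G}\,q\,\ell^{n-2}.
\]
\end{lemm}
\begin{proof}
By Grothendieck--Riemann--Roch, \(\ch_{j}((V_{m\lambda})_{P})\) is a polynomial in \(m\), in which the coefficient of \(m^{N+j}\) is \(\pi_{\ast}\xi_{\lambda}^{N+j}/(N+j)!\). This coefficient is \(\delta\) for \(j=0\) and zero for \(j=1\). For \(j=2\) it is \(\delta|\lambda|^{2}q/(2\dim G)\), by~\eqref{eq:index}. For \(j=3\) it is zero outside the excluded types, since the Weyl group then has no cubic invariant. It remains to expand \((\xi_{\lambda}+\ell)^{N+n}\).
\end{proof}

\subsection{Universal inequalities}
\begin{prop}
\label{prop:ineq}
Let \((P,\ell)\) be a \(V\)-nef pair in dimension \(n\geq2\). Then \(g_{\lambda}(P,\ell)\geq0\) for every highest weight \(\lambda\) of \(V\), and \(q\,\ell^{n-2}\leq R_{+}^{2}\,\ell^{n}\).
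\end{prop}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:nef}.

For the second, we may assume by continuity that \(\ell\) is ample. Cutting by general divisors in a multiple of \(\ell\), we may also assume that \(n=2\). Let \(E_{i}\) be the Harder--Narasimhan factors of \(V_{P}\) with respect to \(\ell\), with ranks \(r_{i}\) and slopes \(\mu_{i}\). Bogomolov's inequality~\cite[Theorem 3.4.1]{HL} and the Hodge index theorem give
\[
\iota(V)\,q=\sum_{i}2\ch_{2}(E_{i})\leq\sum_{i}\frac{c_{1}(E_{i})^{2}}{r_{i}}\leq\frac{1}{\ell^{2}}\sum_{i}r_{i}\mu_{i}^{2}.
\]
By the Mehta--Ramanathan theorem~\cite[Theorem 7.2.1]{HL}, the \(E_{i}\) stay semistable on a general curve in \(|m\ell|\), for suitable \(m\). By (HN), the numbers \(\mu_{i}/\ell^{2}\), with multiplicities \(r_{i}\), are therefore the values of the weights of \(V\) at some \(x\in\mathfrak t\). Nefness on this curve means that \(x\in\Pi\). The right-hand side above is \(\iota(V)|x|^{2}\ell^{2}\), and \(|x|\leq R_{+}\).
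\end{proof}

\section{Ample classes on general flag bundles}
\label{se:ample}

\subsection{Construction of general flag bundles}
\label{sse:data}
In this section we fix:
\begin{itemize}
\item a connected linear algebraic group \(\Gamma\), a \(\Gamma\)-module \(U\), and an orbit \(M\) in the space \(\P(U)\) of lines in \(U\);
\item a homogeneous \(\Gamma\)-variety \(Y\), and an equivariant projective morphism \(\pi\colon Y\to M\) with connected fibres of dimension \(N\);
\item a \(\Gamma\)-linearized \(\pi\)-ample line bundle \(L\) on \(Y\);
\item an integer \(n\) with \(1\leq n\leq\dim M\), such that \(\overline M\setminus M\) is empty or has codimension greater than \(n\) in \(\overline M\).
\end{itemize}
Put \(k\bydef n+\codim_{\P(U)}M\). For \(d\geq1\), let \(S\bydef U\otimes\C[x_{0},\dotsc,x_{k}]_{d}\). We call \(f\in S\) \textsl{regular} if it defines a morphism \(\P^{k}\to\P(U)\) without base points, which avoids \(\overline M\setminus M\) and is transverse to \(M\). For regular \(f\), set
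\[
X_{f}\bydef f^{-1}(M),\qquad Y_{f}\bydef X_{f}\times_{M}Y\subset\P^{k}\times Y .
\]
We write \(\xi\bydef c_{1}(L)\), and \(H\) for the hyperplane class of \(\P^{k}\). The pullback to \(X_{f}\) of the hyperplane class of \(\P(U)\) is \(\ell\bydef dH\).

\begin{lemm}
\label{lem:family}
The regular maps form a dense open subset of \(S\). For regular \(f\), the variety \(X_{f}\) is smooth, connected and projective, of dimension \(n\). The integral over \(Y_{f}\) of a fixed cohomology class of \(Y\) is \(d^{k}\) times a constant independent of \(d\) and \(f\).
\end{lemm}
\begin{proof}
Evaluation \(S\to U\) at any nonzero vector is surjective. The origin of \(U\) and the cone over \(\overline M\setminus M\) have codimension greater than \(k\). So Bertini's theorem gives the first claim.

A regular \(f\) is finite, and \(k+\dim M>\dim\P(U)\). Hence \(X_{f}=f^{-1}(\overline M)\) is nonempty and connected, by the Fulton--Hansen theorem~\cite[\S3.3]{PAG}.

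For fixed \(d\), the \(Y_{f}\) form a smooth projective family over a connected base, so the integrals do not depend on \(f\). Take \(f=f_{1}\circ\psi\), where \(f_{1}\) is regular and linear, and \(\psi\) is an endomorphism of \(\P^{k}\), given by forms of degree \(d\), transverse to \(X_{f_{1}}\). Then \(Y_{f}\to Y_{f_{1}}\) has degree \(d^{k}\).
\end{proof}

The \textsl{Gysin polynomial} of our data is
\[
v(t)\bydef\frac{1}{d^{k}}\int_{X_{f}}\pi_{\ast}(\xi+t\ell)^{D},\qquad D\bydef N+n=\dim Y_{f}.
\]
It has degree \(n\) and does not depend on \(d\) or \(f\).

Replacing \(L\) by a power, or twisting it by \(\pi^{\ast}\O(1)\), only changes \(t\) by an increasing affine substitution. \emph{In the proofs of this section we may and do assume that a finite-dimensional \(\Gamma\)-submodule \(W\subset H^{0}(Y,L)\) embeds \(Y\).} Let \(\overline Y\) be the closure of \(Y\) in \(\P(W^{\vee})\times\P(U)\). Then \(\pi\) extends to \(\overline Y\), and \(L\) extends to a globally generated line bundle. Since \(Y\) is proper over \(M\), it is the full preimage of \(M\) in \(\overline Y\). We put
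\[
\L(m,j)\bydef\O_{\P^{k}}(j)\boxtimes L^{m},\qquad\alpha\bydef\xi+dH .
\]
The class \(\alpha\) is nef on \(\P^{k}\times\overline Y\) and ample on \(Y_{f}\).

\subsection{Vector fields on the universal family}
Consider
\[
\Y\bydef\{(f,z,y)\in S\times\P^{k}\times Y\mid f(z)\text{ spans the line }\pi(y)\}.
\]
Its fibre over a regular \(f\) is \(Y_{f}\). It is open in a vector bundle over \(\P^{k}\times Y\), hence smooth and irreducible. The connected group \(\Gamma'\bydef\Gamma\times\mathrm{GL}_{k+1}\) acts on \(\Y\) and on all \(\L(m,j)\), and it acts transitively on \(\P^{k}\times Y\).

\begin{lemm}
\label{lem:fields}
Let \(\sigma\) be a section of \(\L(m,j)\) on an open subset of \(\Y\), with multiplicity \(o\) at a point \(p\). Then \(\L(m,j+o)\) has a section on the same open subset which does not vanish at \(p\).
\end{lemm}
\begin{proof}
We have three kinds of first order differential operators at our disposal.
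\begin{itemize}
\item The Lie algebra of \(\Gamma'\) acts on sections of \(\L(m,j)\).
\item So does the Euler field, which rescales \(f\).
\item For \(\varphi\in U\otimes\C[x]_{d-1}\), we can differentiate with respect to \(f\) in the direction \((z_{a}x_{b}-z_{b}x_{a})\varphi\). This polynomial vanishes at \(x=z\), so the direction is tangent to the fibres of \(\Y\to\P^{k}\times Y\). It is linear in \(z\), so we get an operator \(\L(m,j)\to\L(m,j+1)\).
\end{itemize}
The directions of the third kind span \(\{g\in S\mid g(z)=0\}\). Together with the Euler field, they span the relative tangent space of \(\Y\to\P^{k}\times Y\). By the transitivity of \(\Gamma'\), the three kinds span \(T_{p}\Y\).

If \(o>0\), one of these directions does not annihilate the leading form of \(\sigma\) at \(p\). Apply the corresponding operator, and in the first two cases multiply by a linear form in \(z\) which is nonzero at \(p\). The result is a section of \(\L(m,j+1)\) of multiplicity \(o-1\) at \(p\). We conclude by induction.
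\end{proof}

\subsection{Sections of small multiplicity}
Each derivative costs \(H=\ell/d\). A section of \(m(\xi+t\ell)\) may have multiplicity of order \(md\), in which case Lemma~\ref{lem:fields} gains nothing. The next result shows that at each point some section has much smaller multiplicity.

\begin{prop}
\label{prop:mult}
There is a constant \(c>0\), independent of \(d\), such that the following holds for all large \(d\). Let \(t<1\) be rational and \(0<\eta<1\). Assume that
\[
\vol(\xi+t\ell)>\eta\,\vol(\alpha)\quad\text{on }Y_{f}\text{, for very general }f .
\]
Put \(b\bydef\lceil c/\eta\rceil\). Then there is \(m>0\) such that, for general \(f\) and every \(p\in Y_{f}\), the bundle \(\L(m,mtd)|_{Y_{f}}\) has a section of multiplicity at most \(bm\) at \(p\).
\end{prop}

\begin{proof}
Put \(s\bydef k+\dim Y+\dim U\), and take \(d\) so large that \(\dim S>s\). The constant \(c\) will be specified below.

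Choose \(m\) large and divisible. For \(f\) in a dense \(\Gamma'\)-stable open set \(S'\) of regular maps, the dimensions
\[
w\bydef h^{0}(Y_{f},\L(m,md)),\qquad w'\bydef h^{0}(Y_{f},\L(m,mtd))
\]
are constant, they satisfy \(w'>\eta w\), and the restriction map
\[
A\bydef\C[x]_{md}\otimes\Sym^{m}W\longrightarrow H^{0}(Y_{f},\L(m,md))
\]
is surjective. By Grauert's theorem, the direct images of both line bundles on \(S'\) are locally free and commute with base change.

Let \(\Sigma\) be the set of points \(p\in Y_{f}\), with \(f\in S'\), at which all sections of \(\L(m,mtd)|_{Y_{f}}\) have multiplicity greater than \(bm\). It is closed in \(\Y|_{S'}\) and stable under \(\Gamma'\). So each of its components is stable under \(\Gamma'\). Suppose that a component \(\Sigma_{0}\) dominates \(S\); we look for a contradiction.

\smallskip
\paragraph{\it A subfamily of bounded dimension}
Let \(p_{0}\) be a general point of \(\Sigma_{0}\), lying over \(f_{0}\in S'\). At \(p_{0}\), the variety \(\Sigma_{0}\) is smooth. It is submersive over \(S\) by generic smoothness, and over \(\P^{k}\times Y\) by transitivity. Let \(B\subset S\) be a general vector subspace of dimension \(s+1\) containing \(f_{0}\). Then:
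\begin{enumerate}
\item[(i)] evaluation \(B\to U\) is surjective at every point of \(\P^{k}\);
\item[(ii)] the part of \(\Sigma_{0}\) lying over \(B\) is smooth at \(p_{0}\), and submersive there over both \(B\) and \(\P^{k}\times Y\).
\end{enumerate}
Property (i) holds because \(s\geq k+\dim U\). In (ii), only the submersivity over \(\P^{k}\times Y\) needs an argument. It is an open condition on \(B\). It is satisfied if \(B\) contains the images in \(S\) of \(k+\dim Y\) vectors of \(T_{p_{0}}\Sigma_{0}\) which project to a basis of the tangent space of \(\P^{k}\times Y\).

Let \(\Y_{B}\) be the part of \(\Y\) over \(B\), and \(\Sigma_{B}\) the component of \(\Sigma_{0}\cap\Y_{B}\) through \(p_{0}\). By (ii), \(\Sigma_{B}\) dominates both \(B\) and \(\P^{k}\times Y\). By (i), the spaces
\[
B_{z,y}\bydef\{f\in B\mid f(z)\in\pi(y)\}
\]
form a vector bundle on \(\P^{k}\times\overline Y\). The variety \(\Y_{B}\) is open in its restriction to \(\P^{k}\times Y\), so it is smooth and irreducible. Let
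\[
Z\subset\P(B)\times\P^{k}\times\overline Y
\]
be the projectivization of this bundle. It is integral, and its fibre over a regular \([f]\) is \(Y_{f}\). It is also the zero scheme, of the expected codimension, of a section of \(\O(1)\boxtimes\O(d)\boxtimes\pi^{\ast}(U/\O(-1))\).

\smallskip
\paragraph{\it A zero estimate}
Let \(E\subset Z\) be the preimage of a hyperplane of \(\P^{k}\). It is integral, of dimension \(s+D-1\). Let \(\beta\) be the hyperplane class of \(\P(B)\), and put
\[
\kappa\bydef\frac{\int_{E}\alpha^{D}\beta^{s-1}}{\int_{E}\alpha^{D-1}\beta^{s}} .
\]
The denominator equals \(\int_{Y_{f}}\alpha^{D-1}H\), so it is positive. By the description of \(Z\) as a zero scheme, both terms are integrals over \(\P^{s}\times\P^{k-1}\times\overline Y\) of fixed polynomials in \(\beta\), \(dH\) and classes on \(\overline Y\). Each is thus a constant times \(d^{k-1}\). Hence \emph{\(\kappa\) depends only on the data of Sect.~\ref{sse:data}}. We take \(c\bydef s\kappa+1\).

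Let \(\mathfrak m\) be the ideal of a point of \(\P(B)\). We claim:
\begin{equation}
\label{eq:zero}
\begin{gathered}
\text{if }o>(b+\kappa)m\text{, then the sheaf }\mathfrak m^{o}\cdot\big(\O(bm)\boxtimes\L(m,md)\big)|_{E}\\
\text{has no nonzero global section.}
\end{gathered}
\end{equation}
Blow up \(\mathfrak m\O_{E}\), and let \(e\) be the exceptional divisor. A nonzero section makes the class \(bm\beta+m\alpha-oe\) effective. The classes \(\beta\) and \(e\) are pulled back from the blow-up of \(\P^{s}\) at a point. So \(\beta-e\) is nef and
\[
\beta(\beta-e)^{s-1}=e(\beta-e)^{s-1}=\beta^{s}.
\]
Moreover \(\alpha^{D}(\beta-e)^{s-1}\leq\alpha^{D}\beta^{s-1}\), because \(e\) is effective and \(\alpha\), \(\beta\), \(\beta-e\) are nef. Intersecting the effective class with \(\alpha^{D-1}(\beta-e)^{s-1}\) gives \(bm+\kappa m-o\geq0\). This proves~\eqref{eq:zero}.

\smallskip
\paragraph{\it An auxiliary section}
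Choose pairwise nonproportional linear forms \(h_{1},\dotsc,h_{J}\) on \(\P^{k}\), where \(J\bydef m(1-t)d\). Let \(E_{1},\dotsc,E_{J}\) be their zero divisors on \(Z\). Choose \(a_{1},\dotsc,a_{w}\in A\) restricting to a basis of \(H^{0}(Y_{f_{0}},\L(m,md))\). They define a map of sheaves on \(\P(B)\),
\[
\O^{w}\longrightarrow\bigoplus_{j=1}^{J}\mathrm{pr}_{\ast}\big(\L(m,md)|_{E_{j}}\big),
\]
whose image we call \(\mathcal G\). Near \([f_{0}]\), the \(a_{i}\) identify \(\O^{w}\) with \(\mathrm{pr}_{\ast}\L(m,md)\). The kernel then contains \(h_{1}\dotsm h_{J}\cdot\mathrm{pr}_{\ast}\L(m,mtd)\). So \(\mathcal G\) has rank at most \(w-w'<(1-\eta)w\).

Let \(\mathfrak m\) be the ideal of a point at which \(\mathcal G\) is locally free. Put \(o\bydef\lfloor(b+\kappa)m\rfloor+1\), and consider the linear map
\[
H^{0}(\P(B),\O(bm))^{w}\longrightarrow\mathcal G(bm)/\mathfrak m^{o}\mathcal G(bm).
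\]
The dimension of its target, divided by that of its source, is at most
\[
(1-\eta)\binom{o-1+s}{s}\Big/\binom{bm+s}{s}
\leq(1-\eta)\Big(1+\frac{\kappa}{b}\Big)^{s}
\leq(1-\eta)\exp(\eta)<1 .
\]
Let \((u_{1},\dotsc,u_{w})\) be a nonzero element of the kernel, and put \(\sigma\bydef\sum_{i}u_{i}(f)\,a_{i}\). This section is nonzero on \(Z\), since the \(a_{i}\) are independent on the general fibre. By~\eqref{eq:zero}, it vanishes on every \(E_{j}\). On the smooth variety \(\Y_{B}\), the \(h_{j}\) cut out distinct reduced irreducible divisors. Hence
\[
\sigma=h_{1}\dotsm h_{J}\cdot\sigma',\qquad 0\neq\sigma'\in H^{0}(\Y_{B},\L(m,mtd)).
\]

\smallskip
\paragraph{\it Comparison of multiplicities}
Let \(p=(f,z,y)\) be a general point of \(\Sigma_{B}\). Then \((z,y)\) is general in \(\P^{k}\times Y\), so \(\sigma'\) restricts to a nonzero polynomial of degree \(bm\) on \(B_{z,y}\). Thus \(\sigma'\) has multiplicity at most \(bm\) at \(p\) on \(\Y_{B}\).

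Near \(p\), the variety \(\Sigma_{B}\) is smooth and \(\sigma'\) has constant multiplicity along it. So the leading form of \(\sigma'\) at \(p\) is a form on the normal space \(T_{p}\Y_{B}/T_{p}\Sigma_{B}\). Since \(\Sigma_{B}\to B\) is submersive at \(p\), the space \(T_{p}Y_{f}\) surjects onto this normal space. Therefore \(\sigma'|_{Y_{f}}\) has the same multiplicity at \(p\) as \(\sigma'\). This contradicts \(p\in\Sigma\).
\end{proof}

\begin{coro}
\label{cor:nef}
Under the assumptions of Proposition~\ref{prop:mult}, the class \(\xi+(t+b/d)\ell\) is nef on \(Y_{f}\) for general \(f\).
\end{coro}
\begin{proof}
Let \(p\in Y_{f}\). Take a section given by the proposition, and extend it to the part of \(\Y\) over an affine neighbourhood of \(f\) in \(S'\). The extension has multiplicity at most \(bm\) at \(p\). Apply Lemma~\ref{lem:fields}, multiply by linear forms in \(z\), and restrict to \(Y_{f}\). This shows that \(\L(m,mtd+bm)\) is globally generated on \(Y_{f}\).
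\end{proof}

\subsection{The ampleness theorem}
\begin{theo}
\label{thm:ample}
For any data as in Sect.~\ref{sse:data}, the Gysin polynomial \(v\) has a real root. Let \(\tau\) be its largest real root, and let \(\varepsilon>0\). For all sufficiently large \(d\):
\begin{itemize}
\item if \(f\) is general, then \(\xi+t\ell\) is ample on \(Y_{f}\) for all \(t\geq\tau+\varepsilon\);
\item if \(f\) is very general, then \(\xi+t\ell\) is not pseudoeffective on \(Y_{f}\) for any \(t\leq\tau-\varepsilon\).
\end{itemize}
\end{theo}
\begin{proof}
Let \(t_{d}^{-}\) and \(t_{d}^{+}\) be the least values of \(t\) for which \(\xi+t\ell\) is respectively pseudoeffective and nef on a very general \(Y_{f}\). They are well defined, by semicontinuity of \(h^{0}\) and openness of ampleness. For each \(t>t_{d}^{+}\), the class \(\xi+t\ell\) is ample on the general \(Y_{f}\). Intersecting with \(\alpha^{D-1}\) and using Lemma~\ref{lem:family}, we find \(t_{0}\), independent of \(d\), such that
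\[
t_{0}\leq t_{d}^{-}\leq t_{d}^{+}\leq0 .
\]

Fix \(0<\theta<1/2\). Choose \(\theta'\in(\theta,2\theta)\) such that \(t\bydef(1-\theta')t_{d}^{-}+\theta'\) is rational. The class \(\xi+t\ell\) is the sum of \(\theta'\alpha\) and a pseudoeffective class, so its volume exceeds \(\theta^{D}\vol(\alpha)\). Corollary~\ref{cor:nef} gives
\[
t_{d}^{+}-t_{d}^{-}\leq2\theta(1-t_{0})+\frac{\lceil c\,\theta^{-D}\rceil}{d}.
\]
As \(\theta\) is arbitrary, \(t_{d}^{+}-t_{d}^{-}\) tends to \(0\) when \(d\to\infty\).

By Siu's criterion~\cite[Theorem 2.2.15]{PAG}, a difference \(\alpha_{1}-\alpha_{2}\) of nef classes is big as soon as \(\alpha_{1}^{D}>D\alpha_{1}^{D-1}\alpha_{2}\). The class \(\xi+t_{d}^{-}\ell\) is not big, and it is the difference of \(\xi+t_{d}^{+}\ell\) and \((t_{d}^{+}-t_{d}^{-})\ell\). Hence
\[
0\leq v(t_{d}^{+})\leq(t_{d}^{+}-t_{d}^{-})\,v'(t_{d}^{+})\longrightarrow0 .
\]
So every accumulation point of the bounded sequence \((t_{d}^{+})\) is a root of \(v\). It is the largest real root, because \(v>0\) on \((t_{d}^{+},\infty)\) for every \(d\). Thus both thresholds converge to \(\tau\).
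\end{proof}

\section{Optimal inequalities for principal bundles}
\label{se:FL}

We return to the notation of Section~\ref{se:gysin}, and fix \(n\geq2\).

\subsection{Construction of general principal bundles}
\label{sse:principal}
Choose a faithful self-dual \(G\)-module \(V_{0}\) with a trivial summand, and let \(r_{0}\) be its dimension. Fix \(a\geq n+r_{0}+\dim G\), and put \(T\bydef\Hom(\C^{a},V_{0})\). Let \(P\subset\P(T)\) be the open set of surjections.

The group \(G\) acts freely on \(P\), since it contains no nontrivial scalar. It has no nontrivial character, so the maximal minors are invariant. Thus \(P\) is a saturated set of stable points, and \(P\to M\bydef P/G\) is a principal bundle over an open subset of
\[
\overline M\bydef\operatorname{Proj}\C[T]^{G},\qquad\dim M=ar_{0}-\dim G-1 .
\]
The nonsurjective maps have codimension \(a-r_{0}+1\) in \(T\). So \(\overline M\setminus M\) has codimension at least \(a-r_{0}+1-\dim G>n\).

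The invariants of a suitable degree \(e\) embed \(\overline M\) in some \(\P(U)\), equivariantly for \(\Gamma\bydef\mathrm{GL}_{a}\). This group acts transitively on \(P\), hence on \(M\) and on each \(\F_{\lambda}(P)\). We obtain data as in Sect.~\ref{sse:data}, with \(Y=\F_{\lambda}(P)\) and \(L=L_{\lambda}\). The varieties \(X_{f}\) do not depend on \(\lambda\).

\subsection{The sign of the quadratic class}
\begin{lemm}
\label{lem:sign}
On \(X_{f}\) one has \(q\,\ell^{n-2}=-\gamma\,\ell^{n}\), with a constant \(\gamma>0\) independent of \(d\) and \(f\).
\end{lemm}
\begin{proof}
Put \(p\bydef\dim M\). A general linear section of \(\overline M\) of dimension two is a smooth surface \(X\subset M\). By Lemma~\ref{lem:family} and~\eqref{eq:index}, it suffices to show that \(\int_{X}\ch_{2}(\mathfrak g_{P})<0\). Consider the numbers
\[
b_{j}\bydef\dim G\cdot\dim\C[T]_{j}^{G}-\dim(\C[T]_{j}\otimes\mathfrak g)^{G}.
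\]

Fix a residue \(i\) modulo \(e\). For large \(j\), the number \(b_{i+ej}\) is the difference of the Hilbert polynomials of two coherent sheaves on \(\overline M\). On \(M\), these sheaves are \(\mathcal N^{\oplus\dim G}\) and \(\mathfrak g_{P}\otimes\mathcal N\), where \(\mathcal N\) is the descent of \(\O_{\P(T)}(i)\). Taking \(p-2\) finite differences amounts to restricting them to \(X\). Since \(c_{1}(\mathfrak g_{P})=0\), Riemann--Roch on \(X\) gives
\[
b_{i+ej}=-\frac{j^{p-2}}{(p-2)!}\int_{X}\ch_{2}(\mathfrak g_{P})+O(j^{p-3}).
\]
If the integral were nonnegative, we would have \(\sum_{j}b_{j}u^{j}\leq C(1-u)^{2-p}\) for \(0<u<1\) and some constant \(C\).

On the other hand, Molien's formula over a maximal compact subgroup \(G_{c}\) reads
\[
\sum_{j}b_{j}u^{j}=\int_{G_{c}}\frac{\dim G-\operatorname{tr}\operatorname{Ad}(g)}{\det(1-ug\mid V_{0})^{a}}\,dg .
\]
The numerator is nonnegative. The determinant is real because \(V_{0}\) is self-dual, and it has no zero for \(0\leq u<1\), so it is positive. Keep only the elements \(g=\exp(x)\) with \(|x|\leq1-u\). There the numerator is comparable to \(|x|^{2}\), and the determinant to \((1-u)^{r_{0}}\). As \(u\to1\), the integral is therefore at least a positive multiple of
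\[
(1-u)^{2+\dim G-ar_{0}}=(1-u)^{1-p}.
\]
This is incompatible with the bound above.
\end{proof}

\subsection{A Fulton--Lazarsfeld theorem for simple groups}
In the next statement, infima and suprema run over all \(V\)-ample pairs on all smooth projective varieties of dimension \(n\).

\begin{theo}
\label{thm:FL}
Let \(G\) be a simple group and \(V\) a nontrivial \(G\)-module. For every \(n\geq2\), the inequalities of Proposition~\ref{prop:ineq} are sharp:
\[
\sup\frac{q\,\ell^{n-2}}{\ell^{n}}=R_{+}^{2},
\qquad
\inf\,\min_{\lambda}\frac{g_{\lambda}(P,\ell)}{\ell^{n}}=0,
\]
where \(\lambda\) runs over the highest weights of \(V\).

Assume moreover that \(n=2\), or that \(n=3\) and \(G\) is not of type \(A_{p}\) with \(p\geq2\). Then a real polynomial of degree \(n\) in \(\ell\) and the characteristic classes of \(P\) is nonnegative on all \(V\)-ample pairs of dimension \(n\) if and only if it is a nonnegative combination of
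\[
R_{+}^{2}\,\ell^{n}-q\,\ell^{n-2}
\qquad\text{and}\qquad
\dim(G)\,R_{-}^{2}\,\ell^{n}+\binom n2 q\,\ell^{n-2}.
\]
\end{theo}
\begin{proof}
Let \(x\) be a vertex of \(\Pi\) with \(|x|=R_{+}\), and choose \(m>0\) such that \(mx\) is a cocharacter. Let \(P\) be the \(G\)-bundle on \(\P^{n}\) induced from \(\O(1)\) by \(mx\). Then \(V_{P}=\bigoplus_{\nu}\O(m\nu(x))\) and \(q=m^{2}R_{+}^{2}H^{2}\). The pair \((P,tH)\) is \(V\)-ample for every rational \(t>m\). This gives the supremum.

For the infimum, use the bundles \(P\) on \(X_{f}\) of Sect.~\ref{sse:principal}. For each nonzero highest weight \(\lambda\) of \(V\), let \(v_{\lambda}\) be the Gysin polynomial and \(\tau_{\lambda}\) its largest real root.

We first check that \(\tau_{\lambda}>0\). Let \(t>\tau_{\lambda}\). By Theorem~\ref{thm:ample}, the class \(\xi_{\lambda}+t\ell\) is ample for some \(f\). Restrict it over a surface cut out in \(X_{f}\) by general hyperplanes. Lemmas~\ref{lem:gysin} and~\ref{lem:sign} give \(t^{2}>\gamma|\lambda|^{2}/\dim G\). Since this holds for all \(t>\tau_{\lambda}\), we get
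\[
\tau_{\lambda}\geq|\lambda|\sqrt{\gamma/\dim G}>0 .
\]

Let \(\tau=\tau_{\lambda_{0}}\) be the largest of the \(\tau_{\lambda}\), and take rational numbers \(t>t'>\tau\). For \(d\) large and \(f\) general, all the classes \(\xi_{\lambda}+t'\ell\) are ample. By Lemma~\ref{lem:nef}, the pair \((P,t'\ell)\) is \(V\)-nef. As \(\ell\) is ample on \(X_{f}\), the pair \((P,t\ell)\) is \(V\)-ample. The ratio \(g_{\lambda_{0}}(P,t\ell)/(t\ell)^{n}\) is a fixed multiple of \(v_{\lambda_{0}}(t)/t^{n}\), which tends to \(0\) as \(t\) decreases to \(\tau\). This gives the infimum.

Under the additional assumption, the polynomials of degree \(n\) are the linear combinations of \(\ell^{n}\) and \(q\,\ell^{n-2}\). By Lemma~\ref{lem:gysin}, the statement on the infimum becomes
\[
\inf\frac{q\,\ell^{n-2}}{\ell^{n}}=-\dim(G)\,R_{-}^{2}\Big/\binom n2 .
\]
An affine function of this ratio is nonnegative on all \(V\)-ample pairs exactly when it is nonnegative at the infimum and at the supremum.
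\end{proof}

\section{Applications: explicit thresholds and inequalities}
\label{se:appl}

\subsection{Steiner bundles on projective spaces}
Let \(a\geq1\), \(n\geq1\) and \(r\geq\max(n,2)\). A general matrix \(f\) of forms of degree \(d\) on \(\P^{n}\) defines a vector bundle of rank \(r\):
\[
0\to\O(-d)^{a}\xrightarrow{\,f\,}\O^{a+r}\to E_{f}\to0 .
\]
For \(1\leq p<r\), let \(U_{1}\subset\dotsb\subset U_{p}\) be the universal flag on \(\F(1,\dotsc,p)(E_{f}^{\vee})\). As in~\cite{DP}, put \(\xi_{i}\bydef-c_{1}(U_{p+1-i}/U_{p-i})\). The total space has dimension \(D=n+\sum_{i=1}^{p}(r-i)\).

\begin{prop}
\label{prop:steiner}
Let \(0<\lambda_{1}<\dotsb<\lambda_{p}\) be integers. For very general \(f\), consider the least \(t\) for which \(\sum_{i}\lambda_{i}\xi_{i}+tdH\) is nef, and the least \(t\) for which it is pseudoeffective. As \(d\to\infty\), both converge to the largest real root of
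\[
v(t)=\big[t_{1}^{r-1}\dotsm t_{p}^{r-1}\big]
\bigg(\Big(t+\sum_{i}\lambda_{i}t_{i}\Big)^{D}\prod_{i<j}(t_{i}-t_{j})\prod_{i}\Big(1+\frac1{t_{i}}\Big)^{a}\bigg),
\]
where the brackets denote extraction of a coefficient.
\end{prop}
\begin{proof}
Let \(U=\Hom(\C^{a},\C^{a+r})\) and \(\Gamma=\mathrm{GL}_{a}\times\mathrm{GL}_{a+r}\). The injective matrices form an open orbit \(M\subset\P(U)\), whose complement is empty or has codimension \(r+1>n\). The flag bundles of the universal cokernel are homogeneous. So Theorem~\ref{thm:ample} applies, with \(X_{f}=\P^{n}\). The total Segre class of \(E_{f}^{\vee}\) is \((1+\ell)^{a}\). The Darondeau--Pragacz formula for full flag bundles of type \(A\) then gives the displayed expression for \(v\).
\end{proof}

For \(p=\lambda_{1}=1\), the ample threshold of \(E_{f}\langle tdH\rangle\) therefore tends to the largest real root of
\[
\sum_{j=0}^{n}\binom aj\binom{n+r-1}{n-j}t^{n-j}.
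\]
When \(n=a=r=2\), which is the case of Gieseker's examples~\cite{Gi}, the limit is \(\sqrt{2/3}-1\).

The same argument applies to the bundle of lines in \(E_{f}\). For \(a=1\), the total Segre class of \(E_{f}\) is \(1-\ell\), and
\[
v(t)=\binom{n+r-1}{n}t^{n}-\binom{n+r-1}{n-1}t^{n-1}.
\]
The largest root is \(n/r\). This is the first statement of the introduction, with \(K=E_{f}^{\vee}\).

\subsection{Symplectic and orthogonal bundles}
Here a symplectic or orthogonal bundle is a vector bundle with a nondegenerate form valued in a line bundle.

\begin{prop}
\label{prop:classical}
Consider the ample symplectic bundles of a given even rank \(r\) on smooth projective surfaces, or the ample orthogonal bundles of a given rank \(r\geq5\). In both cases,
\[
\inf\frac{c_{2}}{c_{1}^{2}}=\frac{1}{r^{2}}\left(\binom r2-\Big\lfloor\frac r2\Big\rfloor\right).
\]
The supremum is \(1\) in the symplectic case and \(1-1/r\) in the orthogonal case.
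\end{prop}
\begin{proof}
Ampleness and the ratio \(c_{2}/c_{1}^{2}\) are preserved by finite covers. On such covers one can extract roots of line bundles~\cite{BG} and reduce \(\mathrm O_{r}\) to \(\mathrm{SO}_{r}\). So we may equivalently consider the twisted bundles \(V_{P}\langle\ell\rangle\), where \(V\) is the standard module of \(G=\mathrm{Sp}_{r}\) or \(\mathrm{SO}_{r}\).

For the norm \(|x|^{2}=\sum x_{i}^{2}\), the polytope \(\Pi\) is a cube, with \(R_{-}=1\) and \(R_{+}^{2}=\lfloor r/2\rfloor\). Moreover \(c_{1}=r\ell\) and \(c_{2}=\binom r2\ell^{2}-q\). Apply Theorem~\ref{thm:FL}, with \(\dim G=\binom{r+1}2\) or \(\binom r2\).
\end{proof}

In the symplectic case the supremum also has an elementary explanation. The image of a general skew-symmetric matrix of linear forms of size \(r+1\) on \(\P^{2}\) is a globally generated symplectic bundle with \(c_{2}=c_{1}^{2}\).

\subsection{Compatible metrics}
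A \textsl{compatible metric} on a pair \((P,\ell)\) is a reduction of \(P\) to \(G_{c}\), together with a closed real \((1,1)\)-form \(\omega\) representing \(\ell\). Let \(\Theta\) be the curvature of the Chern connection of the reduction, multiplied by \(\sqrt{-1}/2\pi\). We call the metric \textsl{semipositive} if \(\Theta+\omega\cdot\mathrm{id}\) is Griffiths semipositive on \(V_{P}\).

\begin{prop}
\label{prop:metric}
If \(\dim(G)\,R_{-}^{2}>3R_{+}^{2}\), then some \(V\)-ample pair on a surface has no semipositive compatible metric. This applies to the standard modules of \(\mathrm{Sp}_{r}\) for \(r\geq4\) and of \(\mathrm{SO}_{r}\) for \(r\geq5\).
\end{prop}
\begin{proof}
By Theorem~\ref{thm:FL}, it suffices to show that a semipositive compatible metric forces \(q\geq-3R_{+}^{2}\ell^{2}\). Taking the trace shows that \(\omega\) is semipositive. After adding a small multiple of a K\"ahler form and passing to the limit, we may assume that \(\omega\) is K\"ahler.

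At a point, choose unitary coordinates, and let \(\omega_{1},\omega_{2},\omega_{3}\) be the real \((1,1)\)-forms given by the Pauli matrices. They satisfy \(\omega\wedge\omega_{i}=0\) and \(\omega_{i}\wedge\omega_{j}=-\delta_{ij}\,\omega^{2}\). Write
\[
\Theta=\Theta_{0}\,\omega+\sum_{i=1}^{3}\Theta_{i}\,\omega_{i},
\]
with coefficients in \(\sqrt{-1}\operatorname{Lie}(G_{c})\), to which the norm of \(\mathfrak t\) extends. Evaluate on the eigenvectors of the \(i\)th Pauli matrix. Semipositivity says that \(\Theta_{0}\pm\Theta_{i}\) are conjugate to points of \(\Pi\), so \(|\Theta_{i}|\leq R_{+}\). The Chern--Weil form of \(q\) therefore satisfies
\[
\Big(|\Theta_{0}|^{2}-\sum_{i=1}^{3}|\Theta_{i}|^{2}\Big)\,\omega^{2}\geq-3R_{+}^{2}\,\omega^{2}.\qedhere
\]
\end{proof}

\end{document}
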